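\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathsf{E}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\le{\leqslant}
\def\ge{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\title{On multiplicative repulsion for arbitrary progressions and sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shkredov proved that the primes up to $l$ have small common multiplicative energy with every integer set $S$ such that $\log|S|=o(l/\log l)$. We show that any sufficiently long arithmetic progression of length $l$ in $\C$ has $\pi(l/2)$ multiplicatively independent terms, which is best possible, and that these terms can replace the primes. This extends his Vinogradov--type bound $O(\log|S|\cdot\log\log|S|)$ to all complex progressions, with the optimal constant. Also, we obtain repulsion in the same optimal range for a translate $A+a+b$ of an arbitrary set $A\subset\C$, and for a translate $A-a$ of a set with bounded doubling.
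\end{abstract}

\section{Introduction}

For finite sets $A,B\subset\C$ let $A+B$ and $AB$ consist of all sums $a+b$ and all products $ab$ with $a\in A$, $b\in B$. One form of the {\it sum--product phenomenon} (see \cite{TV}) says that a set with additive structure expands another set $S$ under multiplication, even if $S$ is much larger. Let $\mathcal P^{(l)}$ be the set of primes up to $l$, and let $\E^\times$ denote the common multiplicative energy. The main result of Shkredov \cite[Theorem 1]{Sh} states that for $S\subset\Z$
\begin{equation}\label{f:old}
\log|S|=o(l/\log l)\quad\Longrightarrow\quad \E^\times(\mathcal P^{(l)},S)=o(|\mathcal P^{(l)}|^2|S|)\,.
\end{equation}
Hence a progression which begins at zero and lies in a set with $|SS|\ll|S|$ has length $O(\log|S|\cdot\log\log|S|)$. This is an integer counterpart of Vinogradov's problem on the least quadratic non--residue. It is noted in \cite{Sh} that for other progressions the method needs control of the first term and the step, and the question of real or complex analogues is raised.

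Call non--zero numbers $q_1,\dots,q_d$ {\it independent} if $q_1^{n_1}\cdots q_d^{n_d}\ne1$ for all non--zero $(n_1,\dots,n_d)\in\Z^d$. Let $\rk(A)$ be the largest size of an independent subset of $A\setminus\{0\}$. Our main result has no restrictions on the progression.

\begin{theorem}\label{t:main}
Let $P\subset\C$ be an arithmetic progression of length $l\ge l_0$, where $l_0$ is an absolute constant. Then
\begin{equation}\label{f:rank}
\rk(P)\ge\pi(l/2)\,.
\end{equation}
Any independent set $Q$, and so some $Q\subseteq P$ of size $\pi(l/2)$, satisfies
\begin{equation}\label{f:energy}
\E^\times(Q,S)\ll|Q||S|\left(1+\frac{\log|S|}{\log(2+|Q|/\log|S|)}\right)
\end{equation}
for all finite $S\subset\C^*$, $|S|\ge2$. If $K>1$ is fixed and $|PS|\le K|S|$, then, as $|S|\to\infty$,
\begin{equation}\label{f:length}
l\le\left(\frac{2(K-1)}{K\log K-(K-1)\log(K-1)}+o(1)\right)\log|S|\cdot\log\log|S|\,.
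\end{equation}
The value in \eqref{f:rank}, the order of magnitude in \eqref{f:energy} and the constant in \eqref{f:length} are best possible.
\end{theorem}

Thus \eqref{f:old} holds, in the same range, for a subset of size $\pi(l/2)$ of every complex progression. For the primes themselves \eqref{f:energy} improves the quantitative bound of \cite{Sh} by the logarithm in the denominator.

The main point is the uniformity in \eqref{f:rank}. For integer progressions the order $l/\log l$ comes from classical arguments of Sylvester--Erd\H{o}s type, see \cite{Er}. For a {\it fixed} algebraic irrational $\alpha$ a positive proportion of the numbers $\alpha+j$ are independent by Cassels \cite{Ca}, but the length has to be large in terms of $\alpha$. The best uniform bound we know of is $\rk(P)\gg\log l$, which follows from the theory of unit equations, see \cite[Lemma 17]{BGKS}.

\bigskip

Our second result replaces the progression by a general set.

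\begin{theorem}\label{t:sets}
Let $A\subset\C$ be any set of size $l\ge l_0$.

$1)$ There are $a,b\in A$ such that $\rk(A+a+b)\gg l/\log l$. More generally, if $A_1,A_2,A_3\subset\C$ have size $l$, then the same bound holds for one of the sets $A_i+a_j+a_k$, where $\{i,j,k\}=\{1,2,3\}$, $a_j\in A_j$, $a_k\in A_k$.

$2)$ If $|A+A|\le Kl$ or $|A-A|\le Kl$, then there is $c\in A$ such that $\rk(A-c)\gg l/(K\log l)$.

In particular, for all finite $S\subset\C^*$, $|S|\ge2$, one has
\begin{equation}\label{f:growth}
|(A+a+b)S|\gg\frac{l\,|S|}{\log l\cdot\log|S|}\,,\qquad
|(A-c)S|\gg\frac{l\,|S|}{K\log l\cdot\log|S|}\,.
\end{equation}
\end{theorem}

The set $A=\{1,\dots,l\}$ and the example for \eqref{f:length} show that the order $l/\log l$ and the range $\log|S|=o(l/\log l)$ are optimal. For comparison, \cite[Theorem 2]{Sh} gives growth by a factor $\exp(C\log^{1-3\alpha}l)$ for integer sets with $K\ll\exp(\log^\alpha l)$, $\alpha<1/6$, and $\log|S|\le\log^{2-6\alpha}l/\log\log l$. Bound \eqref{f:growth} gives the factor $l^{1-o(1)}$ whenever $K\log|S|=l^{o(1)}$. We have not been able to remove $K$ from part 2), that is, to prove part 1) with a single shift, and we leave this open.

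Instead of GCD sums we use heights in number fields. The closest earlier work is the machine--found solution of the Erd\H{o}s--Tur\'an problem reported in \cite{AB} (the pairwise sums of $l$ positive integers have $\gg\sqrt l$ prime divisors), and its adaptation to number fields by Lu \cite{Lu}. Lu shows that the cosines determined by $l$ directions in a short arc have rank $\gg\sqrt l$, and gets nearly linear bounds for directions which have small height or are equally spaced. From these works we take the idea of combining the product formula with sums of squares over residue classes and cells, and Lemma \ref{l:max} below is \cite[Lemma 3.1]{Lu}. To our knowledge a variance estimate akin to Lemma \ref{l:variance} also underlies \cite{OAI}. The new step, in both theorems, is that additive structure and small rank together {\it force} the heights to be $O(\log l)$, whatever the degree of the field.

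\section{Definitions and preliminaries}

Logarithms are natural, and implied constants are absolute. Put
\[
\E^\times(A,B)=|\{(a,a',b,b')\in A^2\times B^2:\ ab=a'b'\}|\,,
\]
so that $|AB|\ge|A|^2|B|^2/\E^\times(A,B)$ by the Cauchy--Schwarz inequality.

Let $F$ be a number field. For a place $v$ let $|\cdot|_v$ extend the usual or a $p$--adic absolute value of $\Q$, and put $\mu_v=[F_v:\Q_v]/[F:\Q]$. The weights of the places above a given place of $\Q$ add up to one. The {\it height} is $h(x)=\sum_v\mu_v\log^+|x|_v$. For $x\in F^*$ we have (see \cite{BG})
\[
\sum_v\mu_v\log|x|_v=0\,,\qquad \sum_v\mu_v\bigl|\log|x|_v\bigr|=2h(x)\,.
\]
Also $h(xy^{\pm1})\le h(x)+h(y)$ and $h(x\pm y)\le h(x)+h(y)+\log2$. For $Y\subset F^*$ the functions $v\mapsto\log|y|_v$, $y\in Y$, span a space of dimension at most $\rk(Y)$.

If the minimal polynomial of $\alpha$ over $\Z$ has degree $n$ and discriminant $\Delta$, then by Mahler \cite{Mah}
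\begin{equation}\label{f:Mahler}
\log|\Delta|\le n\log n+2n(n-1)h(\alpha)\,.
\end{equation}
For any non--principal character $\chi$ modulo $q$ the bound of Burgess \cite{Bu} gives
\begin{equation}\label{f:Burgess}
\sum_{k\le x}\chi(k)\ll x^{1/2}q^{1/5}\,.
\end{equation}

\begin{lemma}\label{l:max}
Let $g_1,\dots,g_N$ be finitely supported real functions on the places of $F$, spanning a space of dimension at most $r$. Then $\sum_v\mu_v\max_i|g_i(v)|\le r\max_i\sum_v\mu_v|g_i(v)|$.
\end{lemma}
\begin{proof}
Choose among the $g_i$ a basis whose determinant is largest in absolute value. By Cramer's rule each $g_i$ has coordinates in $[-1,1]$. Hence $\max_i|g_i(v)|$ is at most the sum of the absolute values of the basis functions at $v$.
\end{proof}

The next two lemmas convert rank into repulsion, and both are of a known type. The first is a lattice analogue of the eigenvalue bounds for subgraphs of the cube in \cite{BLL}; without the logarithm in the denominator it follows from Rudin's inequality \cite{TV}. The second is a form of Macaulay's theorem \cite{Mac}.

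\begin{lemma}\label{l:energy}
Bound \eqref{f:energy} holds for every independent set $Q$. In particular, $|QS|\gg|Q||S|/\log|S|$.
\end{lemma}
\begin{proof}
Let $d=|Q|$. Consider a non--empty finite bipartite graph with parts $X,Y\subset\Z^d$ and edges of the form $(x,x+e_i)$. We claim that if all left degrees are at least $a\ge1$ and all right degrees are at least $b\ge1$, then $|X|\ge\binom{a+b-1}{a}$. This is clear if $a=1$ or $b=1$. Otherwise take a direction $i$ used by an edge. Let $j_0$ be the least $i$th coordinate in $X$ and $j_1>j_0$ the largest one in $Y$. The graph induced on $\{x_i=j_0\}$ has degrees at least $(a-1,b)$, and that on $\{x_i=j_1\}$ has degrees at least $(a,b-1)$. Induction and Pascal's rule prove the claim.

Now join $s\in S$ to $qs\in QS$ for all $q\in Q$. Each component of this bipartite graph lies in a coset of $\langle Q\rangle\cong\Z^d$. If $|S|<\binom{a+b-1}{a}$, then by the claim we can exhaust any subgraph by deleting left vertices of degree less than $a$ and right vertices of degree less than $b$. This splits its edges into a graph with left degrees less than $a$ and a graph with right degrees less than $b$.

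Put $t=d/\log|S|$, $u=\log(2+t)$ and $k=\lceil20u^{-1}\log|S|\rceil$. We need $\E^\times(Q,S)\ll dk|S|$, which is trivial for $k\ge d$. If $k<d$, then $tu>20$ and $u>2$. So $z=1+tu/20\ge\max\{2,(2+t)/10\}$, whence $u\le5\log z$. With $D=\lceil\sqrt{dk}\rceil$, since $k\log(1+d/k)$ increases in $k$,
\[
\log\binom{D+k}{k}\ge\frac k2\log\Bigl(1+\frac dk\Bigr)\ge\frac{10\log z}{u}\log|S|>\log|S|\,.
\]
Split the graph with $(a,b)=(D,k+1)$, and then split its first part with $(a,b)=(k,D+1)$. We get three graphs with degrees at most $(d,k)$, $(k,d)$ and $(D,D)$. In each of them the sum of the squares of the right degrees is $O(dk|S|)$. The same follows for their union, where this sum equals $\E^\times(Q,S)$.
\end{proof}

\begin{lemma}\label{l:Macaulay}
Let $Q$ be independent, $|Q|=d+1\ge2$, and let $S\subset\C^*$, $|S|\le\binom{d+k}{d}$ for an integer $k\ge0$. Then $|QS|\ge\bigl(1+\frac d{k+1}\bigr)|S|$.
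\end{lemma}
\begin{proof}
Dividing $Q$ by one of its elements and passing to cosets, we may consider $S+E_d$, where $\emptyset\ne S\subset\Z^d$ and $E_d=\{0,e_1,\dots,e_d\}$. Put $n_d(j)=\binom{d+j}{d}$ for integers $j\ge-1$ and interpolate linearly, so that $n_d(x)=n_d(x-1)+n_{d-1}(x)$ for $x\ge0$. Define $\Phi_d$ on $[0,\infty)$ by $\Phi_d(n_d(x))=n_d(x+1)$. Its successive slopes are $(d+j)/(j+1)$, $j\ge0$, so it is positive, increasing and concave. Thus $\Phi_d(N)/N$ decreases, and it suffices to show that $|S+E_d|\ge\Phi_d(|S|)$.

We use induction on $d$ and $|S|$, the case $d=1$ being clear. Let $|S|=n_d(x)$, and let $s$ points of $S$ have the least last coordinate. If $s\ge n_{d-1}(x)$, then
\[
|S+E_d|\ge\Phi_{d-1}(s)+|S+e_d|\ge n_{d-1}(x+1)+n_d(x)=n_d(x+1)\,.
\]
Otherwise $s<|S|$ and $|S+E_d|\ge\Phi_{d-1}(s)+\Phi_d(|S|-s)$. The last expression is concave in $s$ and is at least $n_d(x+1)$ at both ends of $[0,n_{d-1}(x)]$.
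\end{proof}

\section{The proof of the main result}

We begin with a weighted variant of the rank bound for design matrices of Dvir, Saraf and Wigderson \cite{DSW}, and follow their scaling argument.

\begin{lemma}\label{l:design}
Let $\mathcal C$ be a family of non--empty subsets of a finite set $J$, any two of which share at most one point. Suppose that $0<w_C\le1/3$ and $\sum_{C\ni j}w_C\le1$ for all $j$. If $g_C\in\R^J$ is a non--negative vector with support exactly $C$, then
\[
\dim\operatorname{span}\{g_C:\ C\in\mathcal C\}\ge\sum_C\frac{3|C|}{|C|+2}\,w_C\,.
\]
\end{lemma}
\begin{proof}
Put $e_C=3/(|C|+2)$. Among non--negative arrays $(z_{jC})_{j\in C}$ with the same row and column sums as $(w_Ce_C)_{j\in C}$, take one minimizing $\sum z_{jC}\log(z_{jC}/g_C(j)^2)$. It is positive, because a positive array is available and $z\log z$ has slope $-\infty$ at zero. By Lagrange multipliers $z_{jC}=x_jy_Cg_C(j)^2$ with $x_j,y_C>0$. So the required dimension is the rank of the Gram matrix $G$ of the vectors $(\sqrt{z_{jC}})_j$, extended by zero outside $C$.

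We have $\tr G=\sum_C|C|w_Ce_C$. The intersection condition and the Cauchy--Schwarz inequality give
\begin{align*}
\tr G^2&=\sum_C(|C|w_Ce_C)^2+\sum_j\Bigl(\sum_{C\ni j}w_Ce_C\Bigr)^2-\sum_{j,C}z_{jC}^2\\
&\le\sum_C|C|(|C|-1)w_C^2e_C^2+\sum_C|C|w_Ce_C^2\le\tr G\,.
\end{align*}
Hence the rank of $G$ is at least $(\tr G)^2/\tr G^2\ge\tr G$.
\end{proof}

\begin{proposition}\label{p:AP}
Let $l\ge l_0$, $J=\{0,\dots,l-1\}$, and let $\alpha\in\C$, $-\alpha\notin J$. Then the numbers $(\alpha+j)/\alpha$, $j\in J$, generate a group of rank $r>0.51\,l/\log l$.
\end{proposition}
\begin{proof}
Put $L=\log l$ and suppose that $r\le0.51\,l/L$. Then $\alpha$ is algebraic. Let $F=\Q(\alpha)$, and let $f$ be the minimal polynomial of $\alpha$ over $\Z$, with degree $n$ and discriminant $\Delta$. All error terms below are uniform in $\alpha$.

\medskip\noindent{\it The height of $\alpha$.} Define
\[
m_v=\max_{j\in J}\log|\alpha+j|_v\,,\qquad g_v(j)=m_v-\log|\alpha+j|_v\ge0\,,\qquad H=\sum_v\mu_vm_v\,.
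\]
The matrix $(g_v(j))$ has rank at most $r+1$, and $\sum_v\mu_vg_v(j)=H$ for every $j$. As in \cite{Er}, at each place we delete an index $j_v$ minimizing $|\alpha+j|_v$, and put $\Sigma_v=\sum_{j\ne j_v}\log|\alpha+j|_v$. By the product formula and Lemma \ref{l:max},
\begin{equation}\label{f:Sigma}
\sum_v\mu_v\Sigma_v=\sum_v\mu_vg_v(j_v)-H\le rH\,.
\end{equation}

At an infinite place the $k$th smallest of the numbers $|\alpha+j|_v$ is at least $(k-1)/2$. Hence
\begin{equation}\label{f:infinite}
m_v\ge L-1\,,\qquad \Sigma_v\ge\log(l-1)!-l\log2\,.
\end{equation}
Also $\Sigma_v\ge(l-1)m_v-O(l)$. Indeed, this follows from \eqref{f:infinite} if $e^{m_v}\le2l$, and otherwise all $|\alpha+j|_v\ge e^{m_v}/2$.

At a place $v\mid p$ we have $m_v=\log^+|\alpha|_v$ and
\begin{equation}\label{f:ultra}
|\alpha+j|_v=\max\{|\alpha+j_v|_v,\,|j-j_v|_p\}\,.
\end{equation}
Since $\prod_{j\ne j_v}(j-j_v)$ divides $(l-1)!$, we get $\Sigma_v\ge(l-1)m_v+\log|(l-1)!|_p$. Now \eqref{f:Sigma} yields $(l-1-r)H\le lL+O(l)$, and so
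\begin{equation}\label{f:H}
h(\alpha)\le H\le L+O(1)\,,\qquad \sum_{v\nmid\infty}\mu_v\log^+|\alpha|_v=O(1)\,.
\end{equation}
Further, the numbers $\delta_p=\sum_{v\mid p}\mu_v\Sigma_v-\log|(l-1)!|_p$ are non--negative, and by \eqref{f:Sigma}, \eqref{f:infinite}, \eqref{f:H}
\begin{equation}\label{f:defect}
\sum_p\delta_p\le rH+l\log2\le1.21\,l\,.
\end{equation}

\medskip\noindent{\it Residue classes.} Put $k_p=\lfloor(l-1)/p\rfloor$, and let $\mathcal M$ be the set of primes in $(l/L,l)$. For $v\mid p$, $p\in\mathcal M$, with $|\alpha+j_v|_v<1$ let
\[
C_v=\{j\in J:\ j\equiv j_v \bmod p\}\,,\qquad \tau_v=\min\{1,\,-\log|\alpha+j_v|_v/\log p\}\,.
\]
By \eqref{f:ultra} the vector $g_v$ has support $C_v$. On this set $g_v(j)\ge\tau_v\log p$, with equality for $j\ne j_v$. For a residue class $C\subseteq J$ modulo $p$ let $w_C$ be the sum of $\mu_v\tau_v$ over all such $v\mid p$ with $C_v=C$. Put $y_p=\sum_{C\bmod p}(|C|-1)w_C$. The remaining places above $p$ have $\Sigma_v\ge0$, so
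\begin{equation}\label{f:classes}
0\le(k_p-y_p)\log p\le\delta_p\,,\qquad
\sum_{p\in\mathcal M}\ \sum_{C\bmod p,\ C\ni j}w_C\le\frac{H}{\log(l/L)}\le1+o(1)\quad(j\in J)\,.
\end{equation}
We consider three cases.

\medskip\noindent{\it The case $n=1$.} By \eqref{f:H} the denominator of $\alpha$ is bounded. So every $p\in\mathcal M$ has a class of weight one, and these classes are disjoint by \eqref{f:classes}. Thus $r+1\ge|\mathcal M|=(1+o(1))l/L$, a contradiction.

\medskip\noindent{\it The case $n=2$.} By \eqref{f:infinite} and \eqref{f:H} the leading coefficient of $f$ is $O(1)$ and its roots are $O(l)$. Hence $|\Delta|\ll l^2$. The Kronecker symbol $\chi=\bigl(\frac\Delta\cdot\bigr)$ is a non--principal character modulo $|\Delta|$. If $\chi(p)=-1$, then $f$ has no root modulo $p$, so $\Sigma_v\ge0$ for $v\mid p$ and $\delta_p\ge k_p\log p$. By \eqref{f:defect},
\[
\sum_{p<l,\ \chi(p)=-1}\frac{\log p}{p}\ll1\,.
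\]
Write $\chi^2$ as a Dirichlet convolution $\chi*\lambda$. The function $\lambda$ is multiplicative, and for $i\ge1$ we have $\lambda(p^i)=2$ if $\chi(p)=-1$ and $\lambda(p^i)=0$ otherwise. The Euler product and the last bound give $\sum_{k<l}\lambda(k)\log(2k)/k\ll1$. Using \eqref{f:Burgess} for $k\le l^{0.01}$, we obtain
\[
\sum_{j<l}\chi^2(j)\ll l^{0.9}\sum_{k\le l^{0.01}}\lambda(k)+l\sum_{l^{0.01}<k<l}\frac{\lambda(k)}k\ll\frac lL\,.
\]
But the left--hand side equals $l\prod_{p\mid\Delta}(1-1/p)+O(l^{1/2})\gg l/\log L$, a contradiction.

\medskip\noindent{\it The case $n\ge3$.} Let $\alpha_i$ be the roots of $f$ in $\overline{\Q}_p$, $p\in\mathcal M$. By Gauss's lemma
\[
|\Delta|_p=\prod_{i\ne i'}\frac{|\alpha_i-\alpha_{i'}|_p}{\max\{1,|\alpha_i|_p\}\max\{1,|\alpha_{i'}|_p\}}\,,
\]
and all factors are at most one. A place $v\mid p$ corresponds to $n\mu_v$ roots. Two roots corresponding to places with $C_v=C_{v'}=C$ are at distance at most $p^{-\min\{\tau_v,\tau_{v'}\}}\le p^{-\tau_v\tau_{v'}}$. Hence
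\[
\operatorname{ord}_p\Delta\ge(nw_C)^2-nw_C\ge n^2w_C(w_C-1/3)\,.
\]
By \eqref{f:Mahler} and \eqref{f:H} we have $\log|\Delta|\ll n^2L$. So, apart from $O(L)$ primes of $\mathcal M$, all classes satisfy $w_C\le1/3+1/L$.

Classes of different primes of $\mathcal M$ share at most one point. Take the classes of the non--exceptional primes with $|C|\ge2$, $w_C>0$, choose one vector $g_v$ for each, divide the weights by $1+o(1)$ and apply Lemma \ref{l:design}. The sequence $c_k=\frac{3(k+1)}{k(k+3)}$ decreases, $kc_k\le3$ and $|C|-1\le k_p$. Therefore, with $c'_k=\min\{c_k,1/2\}$,
\[
(1+o(1))r+O(L)\ge\sum_{p\in\mathcal M}c_{k_p}y_p\ge\sum_{p\in\mathcal M}c'_{k_p}k_p-\frac12\sum_{p\in\mathcal M}(k_p-y_p)\,.
\]
For fixed $k\ge1$ there are $(1+o(1))\frac{l}{k(k+1)L}$ primes with $k_p=k$, and
\[
\sum_{k\ge1}\frac{c'_k}{k+1}=\frac12\Bigl(\frac12+\frac13+\frac14+\frac15\Bigr)+\frac15+\frac16+\frac17>1.15\,.
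\]
In view of \eqref{f:defect} and \eqref{f:classes} we get $r\ge(1.15-0.605-o(1))l/L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The rank of a set is at least the rank of the group generated by the quotients of its non--zero elements. If $0\notin P$, then \eqref{f:rank} follows from Proposition \ref{p:AP}, because $\pi(l/2)\sim l/(2\log l)$. If $0\in P$, then $P$ contains a dilate of $\{1,\dots,\lfloor l/2\rfloor\}$, and \eqref{f:rank} is clear. Equality holds for the integers in $(-l/2,l/2]$.

Bound \eqref{f:energy} is Lemma \ref{l:energy}. To see that it is sharp, let $d=|Q|\ge2$, $1\le k\le d$, and let $S$ be the $k$--fold product set of $Q$. Then $|S|=\binom{d+k-1}{k}$, so the bracket in \eqref{f:energy} is $O(k)$. On the other hand $|QS|=\frac{d+k}{k+1}|S|$, whence $\E^\times(Q,S)\gg kd|S|$.

Put $\beta=1/(K-1)$ and $\varphi(t)=(1+t)\log(1+t)-t\log t$. The constant in \eqref{f:length} is $2/\varphi(\beta)$. If $|PS|\le K|S|$ and $d=\pi(l/2)-1$, then \eqref{f:rank} and Lemma \ref{l:Macaulay} give $|S|>\binom{d+k}{d}$ whenever $k+1<\beta d$. Thus $\log|S|\ge(\varphi(\beta)+o(1))\,l/(2\log l)$ as $l\to\infty$, and \eqref{f:length} follows.

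For the converse take $P=\{-y,\dots,y\}$ and $d=\pi(y)$. Let $S_j$ consist of the non--zero integers of absolute value at most $y^j$ with no prime factor above $y$. Then $PS_j\subseteq S_{j+1}\cup\{0\}$. For fixed $t>0$, $j=\lfloor td\rfloor$ and $y^\sigma=1+1/t$, Rankin's trick gives
\[
\binom{d+j}{d}\le|S_j|\le2y^{j\sigma}\prod_{p\le y}(1-p^{-\sigma})^{-1}\,.
\]
All factors of the product are $O_t(\log y)$, and those with $p>y/\log^2y$ are $1+t+o(1)$. Hence $\log|S_j|=(\varphi(t)+o(1))d$. Fix $\varepsilon>0$. Since $\varphi'(t)<\log K$ for $t>\beta$, for large $y$ there is $j$ between $\lfloor\beta d\rfloor$ and $(\beta+\varepsilon)d$ with $|S_{j+1}|+1\le K|S_j|$. So $|PS_j|\le K|S_j|$ and $\log|S_j|\le(\varphi(\beta+\varepsilon)+o(1))d$. It remains to let $\varepsilon\to0$.
\end{proof}

\section{On general sets}

We introduce a distance $D$ between finite subsets of a number field $F$. Small rank will imply that certain sets are close, whereas no set is close to its typical translate.

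Replace each infinite place $v$, given by an embedding $\sigma$, by the maps $x\mapsto2\operatorname{Re}(e^{i\theta}\sigma x)$ with the measure $\mu_v\,d\theta/2\pi$. Discarding a null set, we may assume that they are injective on $F$. We call these maps {\it real gauges} $w$, and write $|x|_w$ for the absolute value of the image of $x$. The finite places, with masses $\mu_v$, are the {\it finite gauges}. Since $\log|2\cos\theta|$ has mean zero and exponentially small tails, for $x,x_1,\dots,x_m\in F^*$
\begin{equation}\label{f:gauge}
\int\log|x|_w\,dw=0\,,\qquad
\int\max_i\bigl|\log|x_i|_w\bigr|\,dw\le\sum_v\mu_v\max_i\bigl|\log|x_i|_v\bigr|+O(\log2m)\,.
\end{equation}

Let $\rho>0$. For finite $w$ a {\it ball} is an element of the group $G=F/\{x:|x|_w\le\rho\}$, which carries the counting measure. For real $w$ a ball is the preimage in $F$ of $[t-\rho/2,t+\rho/2]$, where $t\in G=\R$ and $G$ carries the measure $dt/\rho$. Integrating against $dw\,d\rho/\rho$, we obtain a measure $\nu$ on the space of all balls $\omega$. It is invariant under the maps $x\mapsto\pm x+s$. For sets $Y,Z\subset F$ of size $m$ put
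\[
N_Y(\omega)=|Y\cap\omega|\,,\qquad f_Y=\max\{N_Y-1,0\}\,,\qquad D(Y,Z)=m^{-1}\|f_Y-f_Z\|_{L^2(\nu)}\,.
\]
Then $D$ is invariant under the same maps and satisfies the triangle inequality.

Let $x,y,z\in F$ be distinct. At a gauge $w$ the balls which contain $x,y$ but not $z$ have measure $\log(\operatorname{diam}_w\{x,y,z\}/|x-y|_w)$. This is immediate for finite $w$. For real $w$ it follows by integration, as the measure on intervals $[s,s']$ is $ds\,ds'/(s'-s)^2$. So by \eqref{f:gauge} the quantity
\begin{equation}\label{f:triple}
H(x,y,z):=\nu\{\omega:\ x,y\in\omega,\ z\notin\omega\}=\int\log\operatorname{diam}_w\{x,y,z\}\,dw=h\Bigl(\frac{x-z}{y-z}\Bigr)+O(1)
\end{equation}
is symmetric in $x,y,z$.

Below $r,M\ge1$. Suppose that $x\ne x'$, $x\notin Z$, $|Z|=m\ge2$, $\rk(Z-x)\le r$, and that $x,x'$ and all points of $Z$ have height at most $M$. Then
\begin{equation}\label{f:diagonal}
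\nu\{\omega:\ x\in\omega,\ x'\notin\omega,\ \omega\cap Z\ne\emptyset\}\ll rM+\log m\,.
\end{equation}
Indeed, a gauge $w$ contributes at most $\log^+(|x-x'|_w/\min_{z\in Z}|x-z|_w)$, plus one if it is real. It remains to apply \eqref{f:gauge} and Lemma \ref{l:max}.

Call finite sets $Y,Z\subset\C$ {\it $r$--linked} if $\rk(Y-z)\le r$ and $\rk(Z-y)\le r$ for all $y\in Y$, $z\in Z$.

\begin{lemma}\label{l:variance}
Let $Y,Z\subset F$ be disjoint $r$--linked sets of size $m\ge2$, with all heights at most $M$. Then $D(Y,Z)^2\ll(rM+\log m)/m$.
\end{lemma}
\begin{proof}
Write $i=N_Y$, $j=N_Z$ and
\[
\Psi=\frac{i(i-1)+j(j-1)}{m(m-1)}-\frac{2ij}{m^2}=\frac{(i-j)^2}{m^2}-R\,,\qquad R=\frac{i(m-i)+j(m-j)}{m^2(m-1)}\,.
\]
The function $\Psi$ is the average of $(1_{y,y'\in\omega}-1_{y,z\in\omega})+(1_{z,z'\in\omega}-1_{z,y\in\omega})$ over $y\ne y'$ in $Y$ and $z\ne z'$ in $Z$. Hence $\int\Psi\,d\nu=0$ by the symmetry of \eqref{f:triple}. The quantity $(f_Y-f_Z)^2/m^2$ is at most $\Psi$ if $ij=0$ and equals $\Psi+R$ otherwise. Thus $D(Y,Z)^2\le\int_{ij\ne0}R\,d\nu$. Finally, $i(m-i)$ counts pairs $y,y'\in Y$ with $y\in\omega$, $y'\notin\omega$, and similarly for $j(m-j)$. We apply \eqref{f:diagonal} to each pair.
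\end{proof}

The next lemma shows that most points of linked sets have comparable heights.

\begin{lemma}\label{l:outliers}
There is an absolute constant $C\ge1$ with the following property. Let $Y\subset F$ be a set of size $m\ge Cr$, with all heights at most $M$. Then fewer than $m$ elements $z\in F$ satisfy both $\rk(Y-z)\le r$ and $h(z)>CM$.
\end{lemma}
\begin{proof}
Suppose that $Z$ consists of $m$ such elements. Fix $y_0\in Y$. All integrals below are over the balls which meet $Y$ and miss $y_0$. If $C$ is large, then \eqref{f:triple} and \eqref{f:diagonal} give for $z\in Z$
\[
\int1_{z\in\omega}N_Y\,d\nu=\sum_{y\ne y_0}H(z,y,y_0)\ge\frac{mh(z)}2\,,\qquad \int1_{z\in\omega}\,d\nu\le\frac{mh(z)}4\,.
\]
So the function $g=\sum_{z\in Z}1_{z\in\omega}/h(z)$ satisfies $\int gf_Y\,d\nu\ge m^2/4$. On the other hand, by \eqref{f:triple} we have $\int f_Y^2\,d\nu\le\int N_Y(N_Y-1)\,d\nu\ll m^2M$ and
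\[
\int g^2\,d\nu\ll\sum_{z\ne z'}\frac{h(z)+h(z')}{h(z)h(z')}+\sum_z\frac m{h(z)}\ll\frac{m^2}{CM}\,.
\]
For large $C$ this contradicts the Cauchy--Schwarz inequality.
\end{proof}

Now we bound the distance between a set and its translates from below. No rank assumption is needed here. The symbols $\EE,\PP$ refer to independent uniform elements $b,b',b''$ of $B$, and $\EE^*,\PP^*$ to distinct ones.

\begin{proposition}\label{p:translates}
Let $B\subset F$ have sufficiently large size $m$, and let $V=\EE\,D(B-b,B-b')^2$. Then
\[
V\gg1\qquad\text{and}\qquad \EE^*h\Bigl(\frac{b''-b}{b'-b}\Bigr)\ll V+\log m\,.
\]
\end{proposition}
\begin{proof}
Write $V=\int V_w\,dw$ and $V_w=\int_0^\infty V_{w,\rho}\,d\rho/\rho$. We show that $V_w\gg1$ for real $w$, and that for each $w$ there is $\rho_w>0$ with
\begin{equation}\label{f:local}
\EE^*\bigl|\log(|b-b'|_w/\rho_w)\bigr|\ll V_w+e_w\,.
\end{equation}
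Here $e_w=(\log p)/p$ if $w$ lies above a prime $p\le2m$, and $e_w=0$ otherwise. This suffices, since $2h(x/y)\le\int|\log(|x|_w/|y|_w)|\,dw$ and $\sum_{p\le2m}(\log p)/p\ll\log m$.

For fixed $w,\rho$ regard $N=N_B$ and $f=f_B$ as functions on $G$, and let $\|\cdot\|$ be the norm of $L^2(G)$. Note that $\|N\|_1=m$. If $f\ne0$, put $\psi(x)=\|f(\cdot+x)-f\|/\|f\|$. This function is even and subadditive, and $V_{w,\rho}=m^{-2}\|f\|^2\,\EE\,\psi(b-b')^2$. Call $\rho$ {\it flat} if $f\ne0$ and $\EE\,\psi(b-b')^2<10^{-15}$. From $N(N-1)\le2f^2$ we get
\begin{equation}\label{f:pairs}
\PP^*(|b-b'|_w\le\rho)\ll m^{-2}\|f\|^2
\end{equation}
for finite $w$, and the same with $\rho/2$ on the left for real $w$. If $\rho$ is not flat, then the right--hand side is $O(V_{w,\rho})$.

\medskip\noindent{\it Finite gauges.} Let $w\mid p$, and let $\rho_w$ be the least radius of a ball with at least $0.9m$ points of $B$. For $\rho\ge\rho_w$ let the most populated ball miss $\xi m$ points. If $b$ is inside it and $b'$ is outside, then $f(b)-f(b')\ge0.8m$. Hence $\PP^*(|b-b'|_w>\rho)\le2\xi\ll V_{w,\rho}$. The left--hand side of \eqref{f:local} equals
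\[
\int_0^{\rho_w}\PP^*(|b-b'|_w\le\rho)\,\frac{d\rho}\rho+\int_{\rho_w}^\infty\PP^*(|b-b'|_w>\rho)\,\frac{d\rho}\rho\,,
\]
so it remains to estimate the contribution of flat $\rho<\rho_w$.

For such $\rho$ we find a subgroup, in the manner of Fournier \cite{Fo}. Put $T=\{x\in G:\psi(x)\le0.1\}$ and $\Lambda=\|f\|_1^2/\|f\|^2\le\|f\|_1\le m$. The non--negative numbers $1-\psi(x)^2/2$, $x\in G$, add up to $\Lambda$. Therefore $|T|\le|T+T|\le1.03\Lambda$. By flatness some translate $T+b_0$, $b_0\in B$, contains the images of at least $0.99m$ points of $B$. The number of occupied balls is $m-\|f\|_1$, and it is at most $|T|+0.01m$. It follows that $\|f\|_1\ge m/3$. So the sum of $f$ over $T+b_0$ is at least $0.97\|f\|_1$, and $|T|\ge0.94\Lambda$ by the Cauchy--Schwarz inequality.

Thus $|T+T|<\frac32|T|$, and $|T\cap(T+x)|>|T|/2$ for every $x\in\Gamma:=T+T=T-T$. Any two such translates $T+x$ intersect, so $\Gamma$ is a subgroup. Moreover, $|\Gamma|\le2\Lambda\le2m$ and $m^{-2}\|f\|^2\le2/|\Gamma|$. By the minimality of $\rho_w$, the group $\Gamma$ contains the image of some $b-b_0$ with $|b-b_0|_w\ge\rho_w$. Its order $k$ satisfies $|k|_p\le\rho/\rho_w<1$. Hence $|\Gamma|\ge\max\{p,\rho_w/\rho\}$. So flat radii $\rho<\rho_w$ occur only for $p\le2m$, and by \eqref{f:pairs} they contribute
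\[
\ll\int_0^{\rho_w}\min\Bigl\{\frac1p,\frac\rho{\rho_w}\Bigr\}\frac{d\rho}\rho\ll\frac{\log p}p\,.
\]

\medskip\noindent{\it Real gauges.} Identify $B$ with its image in $\R$. Put $\eta=10^{-6}$, let $q_-$ and $q_+$ be the $\lceil\eta m\rceil$th points of $B$ from the left and from the right, and let $q=q_+-q_-$. The set $B_0=B\setminus[q_-,q_+]$ has at most $2\eta m$ points, and $\PP(b-b'\ge q)\ge\eta^2$.

We claim that no $\rho\le q$ is flat. Let $f_1$ be the restriction of $f$ to $I=[q_--\rho/2,q_++\rho/2]$, and let $f_0=f-f_1\le N_{B_0}$. Consider the contraction $\mathcal Ag=\EE\,g(\cdot+b)$ of $L^2(G)$. First we check that
\begin{equation}\label{f:outer}
\|\mathcal Af_0\|\le0.1\|f\|\,.
\end{equation}
Note that $\|N\|\le\|f\|+\sqrt m$. If $\|f\|\ge\sqrt m$, then the inequality $\mathcal Af_0(t)\le m^{-1}\sum_{c\in B_0}N(c-t)$ gives $\|\mathcal Af_0\|\le2\eta\|N\|\le4\eta\|f\|$. Let $\|f\|<\sqrt m$. Any translate $U$ of the support of $f_0$ is covered by at most $2\eta m$ intervals of length $\rho$. Integrating $N$ over the $\rho/2$--neighbourhood of $U$, we get $|B\cap U|\le\sqrt{4\eta m}\,\|N\|\le4\sqrt\eta\,m$. By the Cauchy--Schwarz inequality $(\mathcal Af_0)^2\le4\sqrt\eta\,\mathcal A(f_0^2)$, and \eqref{f:outer} follows again.

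Suppose that $\rho$ is flat. Since $\EE\,\psi(b-b')^2=2-2\|\mathcal Af\|^2/\|f\|^2$, we have $\|\mathcal Af\|\ge0.99\|f\|$. Then \eqref{f:outer} gives $\|f_1\|\ge0.89\|f\|$ and hence $\|f_0\|\le0.46\|f\|$. For $x\ge q$ the intervals $I$ and $I+2x$ do not overlap, so $2\psi(x)\ge\psi(2x)\ge0.4$. Thus $\EE\,\psi(b-b')^2\ge0.04\eta^2>10^{-15}$, a contradiction.

Put $\rho_w=q/2$. The claim and \eqref{f:pairs} give $\EE^*\log^+(\rho_w/|b-b'|)\ll V_w$. Next let $y>q$. The intervals $[s,s']$ with $s\le q_-$ and $q_+\le s'<q_-+y$ have measure $\log(y/q)$, and $f_B-f_{B+y}\ge m/2$ on them. Taking $y=2|b-b'|$ and using the triangle inequality at the gauge $w$, we obtain
\[
V_w\ge\frac1{16}\,\EE\log^+\frac{|b-b'|}{\rho_w}\ge\frac{\eta^2\log2}{16}\,.
\]
This proves both \eqref{f:local} and the bound $V_w\gg1$.
\end{proof}

Now we compare the upper and the lower bounds.

\begin{proposition}\label{p:linked}
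Let $m$ be a sufficiently large even integer, $r\ge1$, and let $A,B\subset\C$ be $r$--linked sets of size at least $4m$. Call a map $\gamma(x)=\pm x+s$ good if there is a set $Y$, $|Y|\ge2m$, such that both $Y$ and $\gamma Y$ are $r$--linked with $A$. Suppose that every translation by an element of $B-B$ is a composition of two good maps. Then $r\gg m/\log m$.
\end{proposition}
\begin{proof}
The hypothesis involves finitely many points. Adjoin to $\Q$ these points and the inverses of their non--zero differences. By the Nullstellensatz the resulting ring has a homomorphism onto a number field $F$. It keeps the points distinct, preserves additive relations and does not increase the ranks in question. So we may assume that everything lies in $F$.

For distinct $b,b'\in B$ consider the $(m/2)$th smallest of the numbers $h\bigl(\frac{x-b}{b'-b}\bigr)$, $x\in B$. Let $M_0$ be its minimum over $b,b'$, and put $M=M_0+1$. An affine change of variable increases our ranks by at most one. Replacing $r$ by $r+1$, we may thus assume that the minimum is attained at $b=0$, $b'=1$. We may also assume that $m/2\ge Cr$, where $C$ is the constant of Lemma \ref{l:outliers}.

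Now $B$ has $m/2$ points of height at most $M$. By Lemma \ref{l:outliers} fewer than $m/2$ points of $A$ have height above $CM$. Applying the lemma again, to $m/2$ of the other points of $A$, we see that fewer than $m/2$ elements $x\in F$ with $\rk(A-x)\le r$ have height above $C^2M$.

Call a set {\it admissible} if it has size $m$, is $r$--linked with $A$, and its heights are at most $C^2M$. Given admissible $Y,Y'$, there is $Z\subset A$ of size $m$, disjoint from both and with heights at most $CM$. Applying Lemma \ref{l:variance} to $(Y,Z)$ and $(Y',Z)$, we get
\[
D(Y,Y')\le\delta\,,\qquad\text{where}\quad\delta^2\ll(rM+\log m)/m\,.
\]
Fix an admissible $B'\subseteq B$. If $\gamma$ is good, then after removing the points of large height we find $Y$ such that $Y$ and $\gamma Y$ are admissible. Hence
\[
D(B',\gamma B')\le D(B',\gamma Y)+D(Y,B')\le2\delta\,.
\]
It follows that $D(B'-b,B'-b')\le4\delta$ for all $b,b'\in B'$. By the choice of $M_0$, the mean height in Proposition \ref{p:translates} for the set $B'$ is at least $M_0/2$. The two bounds of that proposition give
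\[
M\ll\delta^2\log m\ll\frac{(rM+\log m)\log m}{m}\,.
\]
Since $M\ge1$ and $m$ is large, we conclude that $r\gg m/\log m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sets}]
$1)$ Suppose that all sets $A_i+a_j+a_k$ have rank at most $r$, where $r\ge1$. Then the sets $-A_2-a_3$ and $-A_3-a_2$ are $r$--linked with $A_1$. Fix $a_3$ and put $B=-A_2-a_3$. For $a_2,a_2'\in A_2$ the translation by $a_2-a_2'$ maps $-A_3-a_2$ onto $-A_3-a_2'$, so it is good. In particular the identity is good. It remains to apply Proposition \ref{p:linked} to $A_1$ and $B$ with $m=2\lfloor l/8\rfloor$.

$2)$ Put $r=\max_{c\in A}\rk(A-c)$ and $m=2\lfloor l/(16K)\rfloor$. No four points of the plane are pairwise at distance one, so $r\ge1$, and we may assume that $m$ is large. Every subset of $A$ is $r$--linked with $A$.

Choose the sign so that $|A\pm A|\le Kl$. Call $(b,c)\in A^2$ {\it popular} if $b\pm c$ has at least $l/(4K)$ representations of this form. At most $l^2/4$ pairs are not popular. So the set $B$ of those $b$ for which $(b,c)$ is popular for more than $l/2$ elements $c$ has size at least $l/2$. Any $b,b'\in B$ have a common such $c$. For the minus sign the maps $x\mapsto x+b-c$ and $x\mapsto x+c-b'$ are good. For the plus sign the maps $x\mapsto b+c-x$ and $x\mapsto b'+c-x$ are good. In both cases their composition is the translation by $b-b'$, and Proposition \ref{p:linked} gives $r\gg l/(K\log l)$.

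Finally, \eqref{f:growth} follows from Lemma \ref{l:energy}.
\end{proof}

\end{document}
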